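\documentclass[11pt, reqno]{amsart}

\title{Freiman's theorem for asymptotic density, with optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\dl}{\mathsf{d}_{\star}}
\newcommand{\du}{\mathsf{d}^{\star}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\keywords{Sumsets; asymptotic density; Kneser's theorem; Freiman's theorem; Bohr sets.}
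\subjclass[2020]{Primary 11P70; Secondary 11B05, 11B13, 11B30.}

\begin{document}

\begin{abstract}
Suppose that $A\subseteq\N$ has asymptotic density $\alpha>0$ and that $A+A$ has lower asymptotic density at most $K\alpha$. We prove that $A$ is covered by $K^{O(\sqrt{\log K})}$ translates of a single Bohr set of rank at most $(1+o(1))\log_2K$ and density at most $K^{(1+o(1))\log_2K}\alpha$. The rank and the total density of the cover are optimal up to the terms $o(1)$. In particular, the analogue of the polynomial Freiman--Ruzsa conjecture fails for asymptotic density. If $A$ only has positive lower density, and the ratios of its consecutive elements stay below $R\ge2$, then the optimal loss is $R^{K^{1+o(1)}}$.
\end{abstract}
\maketitle

\section{Introduction}

Given $A\subseteq\N:=\{0,1,2,\ldots\}$, we write
$$
\dl(A):=\liminf_{N\to\infty}\frac{|A\cap[0,N)|}{N}
\quad\text{ and }\quad
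\du(A):=\limsup_{N\to\infty}\frac{|A\cap[0,N)|}{N}.
$$
The sets for which these two numbers agree form the family $\mathcal D$, and for them $\dd(A)$ stands for the asymptotic density. As usual, $A\pm A':=\{a\pm a':a\in A,\ a'\in A'\}$.

Ruzsa asked whether an inequality $\dl(A+A)\ge c\,\du(A+A)^{1-\nu}\dd(A)^\nu$, with constants $c>0$ and $0<\nu<1$, holds for all $A\in\mathcal D$, see \cite[Section 2]{HHP}. Leonetti \cite{Leo} recently showed that it does not. Such an inequality says that small doubling along one sequence of scales controls $A+A$ at every scale. Behind it lies the following inverse problem.

\begin{question}\label{q:main}
Suppose that $\dl(A)>0$ and $\dl(A+A)\le K\dl(A)$. Is $A$ contained in a structured set, the same at all scales, whose density is at most $f(K)\,\dl(A)$? If so, how fast does the best $f$ grow?
\end{question}

For $K<2$ the answer is given by Kneser's theorem \cite{Kn53}, and the structured sets are periodic. The extension to $K\ge2$ was taken up by Freiman and by Bilu \cite{Bilu97}, whose work is the closest precedent of ours. Sets defined by Diophantine conditions play the role of the structured sets there, and lacunary sets are the obstruction. We claim no novelty for this qualitative picture; our subject is the size of $f$. More recently, Ackelsberg and Richter \cite{AR} described the case $\dd(A+A')=\dd(A)+\dd(A')$ when $A'$ meets every residue class, and Moreira and Mudgal \cite{MM} treated difference sets with doubling $2+\delta$ for Banach densities. See also \cite{Bien} for the possible densities of $A$ and $A+A$, and \cite{Kon} for an application of Freiman's theorem to relatively dense sets.

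Let $\|x\|$ be the distance from $x$ to the nearest integer. A \emph{Bohr set of rank} $d\ge0$ is a set
$$
B=\{n\in q\Z:\|n\theta_i\|\le\delta_i\text{ for }i=1,\ldots,d\},
$$
with an integer $q\ge1$, reals $\theta_i$, and radii $\delta_i>0$. By Weyl's theorem, the proportion of an interval occupied by $B$ tends to a limit $\dd(B)$ as the length of the interval grows, uniformly in its position. The lacunarity of $A=\{a_1<a_2<\cdots\}$ is measured by
$$
\rho(A):=\limsup_{n\to\infty}\frac{a_{n+1}}{a_n}.
$$
If $\dl(A)>0$, then counting the elements up to $a_n$ and below $a_{n+1}$ gives $\rho(A)\le\du(A)/\dl(A)$. In particular, $\rho(A)=1$ for every $A\in\mathcal D$ of positive density.

Throughout, $K\ge2$ and $k:=\log_2K$.

\begin{thm}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $A\subseteq\N$ satisfy $\dl(A)>0$ and $\dl(A+A)\le K\dl(A)$. Then $A$ is covered by at most $2^{Ck^{3/2}}$ translates of a Bohr set $B$ of rank at most $k+Ck^{1-c}$ such that:
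\begin{enumerate}[label={\rm(\roman*)}]
\item if $\rho(A)=1$, in particular if $A\in\mathcal D$, then $\dd(B)\le2^{k^2+Ck^{2-c}}\,\dl(A)$;
\item if $\rho(A)<R$ for some $R\ge2$, then $\dd(B)\le R^{CKk^3}\,\dl(A)$.
\end{enumerate}
\end{thm}

The set $B$ will be a limit of finite Bohr sets which cover initial segments of $A$. Its density may be much larger than theirs, because some combinations of the frequencies may tend to $0$. We will show that, if $\rho(A)=1$, each such degeneration costs a factor at most $3K$, and that there are at most $(1+o(1))k$ of them. The finite input is the theorem of Raghavan \cite{Rag}, whose losses turn out to be negligible.

A first consequence is a substitute for Ruzsa's inequality, which applies also to differences and to upper Banach density.

\begin{cor}\label{cor:banach}
If $A\in\mathcal D$, $\dd(A)>0$, and $\dl(A+A)\le K\dd(A)$, then $A+A$ and $A-A$ have upper Banach density at most $K^{(1+o(1))\log_2K}\dd(A)$, where $o(1)\to0$ as $K\to\infty$.
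\end{cor}

The theorem extends to two summands.

\begin{cor}\label{cor:pairs}
Let $A\in\mathcal D$ and $A'\subseteq\N$ satisfy $\gamma:=\min\{\dd(A),\dl(A')\}>0$ and $\dl(A+A')\le K\gamma$. Then $A\cup A'$ is covered by $2^{O(k^{3/2})}$ translates of a Bohr set of rank $O(k)$ and density at most $2^{O(k^2)}\gamma$.
\end{cor}

Our last result shows that Theorem \ref{thm:main} and Corollary \ref{cor:banach} are essentially optimal. Note that, if $A$ contains arbitrarily long intervals and is covered by $M$ translates of a Bohr set $B$, then $M\dd(B)\ge1$. Hence the loss $M\dd(B)/\dl(A)$ is at least $1/\dl(A)$.

\begin{thm}\label{thm:sharp}
For all sufficiently large $K$ and all $R\ge2$, there are sets $A_1,A_2\in\mathcal D$ and $A_3\subseteq\N$, each of positive lower density and containing arbitrarily long intervals, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\dl(A_1+A_1)\le K\dd(A_1)$ and $\dd(A_1)\le2^{-k^2+O(k^{3/2}\sqrt{\log k})}$;
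\item $\du(A_2+A_2)\le K\dd(A_2)$ and $\dd(A_2)\le2^{-k^2/4+O(k\log k)}$;
\item $\dl(A_3+A_3)\le K\dl(A_3)$, $\rho(A_3)<R$, and $\dl(A_3)\le R^{-(K-5)/2}$.
\end{enumerate}
In addition:
\begin{enumerate}[label={\rm(\roman*)},start=4]
\item for all integers $d,M\ge1$ there is $A\in\mathcal D$ with $0<\du(A+A)\le2^d\dd(A)$ which is not covered by $M$ translates of any Bohr set of rank less than $d$ and density at most $M\dd(A)$.
\end{enumerate}
\end{thm}

Thus the answer to Question \ref{q:main} is $f(K)=K^{(1+o(1))\log_2K}$ for sets which admit asymptotic density, and $f(K)=R^{K^{1+o(1)}}$ for sets with $\rho(A)<R$. By item (ii), no polynomial bound holds even when $A+A$ is small at every scale.

Section \ref{sec:prelim} contains the finite tools, and the results above are proved in Section \ref{sec:proofs}.

\section{Preliminary results}\label{sec:prelim}

We write $hX$ for the $h$-fold sumset of $X$, $\T:=\R/\Z$, and $\mu$ for normalized Haar measure. The letter $C$ denotes an absolute constant which may change from line to line. We recall the results of Petridis, Pl\"unnecke, and Ruzsa, see \cite{Pet} and \cite[Chapters 2 and 6]{TV}.

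\begin{lem}\label{lem:PPR}
Let $U,V$ be nonempty finite subsets of an abelian group with $|U+V|\le L|U|$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item there is a nonempty $Y\subseteq U$ with $|Y+V+Z|\le L|Y+Z|$ for all finite sets $Z$;
\item $|hV|\le L^h|U|$ for all $h\ge1$;
\item $V$ is covered by at most $L$ translates of $U-U$.
\end{enumerate}
\end{lem}

A \emph{convex progression} of dimension $r$ is a set $\phi(Q\cap\Z^r)$, where $Q\subseteq\R^r$ is a convex body symmetric about $0$ and $\phi:\Z^r\to\Z$ is a homomorphism. We call a finite set $X\subseteq\Z$ \emph{$(r,M)$-structured} if it is covered by at most $M$ translates of a convex progression of dimension at most $r$ and cardinality at most $M|X|$.

\begin{thm}[Raghavan \cite{Rag}]\label{thm:rag}
Every nonempty finite set $X\subseteq\Z$ with $|X+X|\le K|X|$ is $(D,e^D)$-structured for some $D=O(k\log(2k))$.
\end{thm}

The next lemma collects classical facts from convex geometry. The \emph{width} of $\Omega$ in the direction $\xi$ is $\max_{x,y\in\Omega}\xi\cdot(x-y)$.

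\begin{lem}\label{lem:geom}
There is an absolute constant $C_0\ge1$ such that the following hold for each nonempty compact convex set $\Omega\subseteq\R^r$ and each symmetric convex body $Q\subseteq\R^r$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\Omega\cap\Z^r=\emptyset$, then $\Omega$ has width at most $C_0r^2$ in some nonzero integer direction.
\item If a lattice $\Lambda$ satisfies $\Lambda\cap Q=\{0\}$, then its dual has a basis $\xi_1,\ldots,\xi_r$ with $|\xi_i\cdot x|\le C_0r^3$ for all $x\in Q$.
\item $\Z^r$ has a basis $\xi_1,\ldots,\xi_r$ with $\prod_i\max_{x\in Q}|\xi_i\cdot x|\le r^{3r}\vol(Q)$.
\item $\vol(\Omega-\Omega)\le4^r\vol(\Omega)$.
\item If $\Omega$ contains a segment of length $\ell$, and $\pi$ is the orthogonal projection along it, then $\ell\vol_{r-1}(\pi(\Omega))\le r\vol(\Omega)$.
\item Each symmetric convex body $Q'\supseteq Q$ is covered by at most $5^r\vol(Q')/\vol(Q)$ translates of $\frac12Q$.
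\end{enumerate}
\end{lem}

Item (i) is the flatness theorem \cite{KL}. Item (ii) is the transference theorem \cite{Ban}, and (iii) is Minkowski's second theorem for the polar body together with Mahler's bound $\vol(Q)\vol(Q^\circ)\ge4^r/r!^2$. In both cases one passes from successive minima to a basis at the cost of a factor $i$ in the $i$-th vector, see \cite{Cas}. Item (iv) is from \cite{RS}, item (v) follows by Steiner symmetrization, and (vi) by taking a maximal packing with translates of $\frac14Q$. Observe that a homomorphism $\phi$ takes at most $|\phi(Q\cap\Z^r)|$ values on the lattice points of a translate of $\frac12Q$.

We call $\Omega$ \emph{$T$-thick} if its width exceeds $T$ in every nonzero integer direction. Suppose that $\Omega$ is $T$-thick with $T\ge2C_0r^3$, and put $\kappa:=C_0r^2/T\le1/(2r)$. By (i), every translate of $\kappa\Omega$ meets $\Z^r$, so $\kappa\Omega$ contains a measurable fundamental domain $F$ of $\Z^r$. Since $(\Omega\cap\Z^r)+F\subseteq(1+\kappa)\Omega$ and $(1-\kappa)\Omega\subseteq(\Omega\cap\Z^r)-F$, we get
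\begin{equation}\label{eq:thick}
\tfrac12\vol(\Omega)\le|\Omega\cap\Z^r|\le2\vol(\Omega).
\end{equation}

The following Brunn--Minkowski inequality is proved by compressions, in the spirit of \cite{BL,GT}.

\begin{lem}\label{lem:BM}
Let $Z\subseteq\T^r$ be a compact set covered by $M\ge1$ cubes of side $\delta<1/4$, and put $\nu:=\log M/\log(1/(4\delta))$. Then $\mu(Z+Z)\ge2^r3^{-\nu}\mu(Z)$.
\end{lem}
\begin{proof}
For a compact set $W\subseteq\T^r$, let $\sigma_jW$ be obtained by replacing each nonempty fibre in the $j$-th direction with the closed arc centred at $0$ of the same measure. This is a compact set with the same measure as $W$. Nonempty compact sets $U,V\subseteq\T$ satisfy $\mu(U+V)\ge\min\{1,\mu(U)+\mu(V)\}$, see \cite{Kn56}. Hence $\sigma_jW+\sigma_jW\subseteq\sigma_j(W+W)$. Moreover, $\sigma_j$ does not increase the measure of the projection $\pi_J(W)$ on a set $J$ of coordinates: the projection is unchanged if $j\notin J$, and $\pi_J(\sigma_jW)\subseteq\sigma_j\pi_J(W)$ if $j\in J$.

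Put $Z':=\sigma_r\cdots\sigma_1Z$. Since $\sigma_j$ preserves inclusions between fibres, $Z'$ has the following property: if $x\in Z'$ and $\|y_j\|\le\|x_j\|$ for all $j$, then $y\in Z'$. The set $E:=\{(2\|x_j\|)_{j\le r}:x\in Z'\}\subseteq[0,1]^r$ has volume $\mu(Z)$. If $z\in E$ and $J:=\{j:z_j>1/4\}$, then
$$
4^{-|J|}\le\mu(\pi_J(Z'))\le\mu(\pi_J(Z))\le M\delta^{|J|},
$$
so that $|J|\le\nu$. Let $g$ be the increasing bijection of $[0,1]$ with slope $2$ on $[0,1/4]$ and slope $2/3$ on $[1/4,1]$. As $g(t)\le2t$, the set $Z'+Z'$ contains every $x$ with $(2\|x_j\|)_j=(g(z_j))_j$ for some $z\in E$. Therefore
$$
\mu(Z+Z)\ge\mu(Z'+Z')\ge\int_E\prod_{j}g'(z_j)\,\mathrm dz\ge2^r3^{-\nu}\mu(Z).\qedhere
$$
\end{proof}

We use it to lower the dimension in Theorem \ref{thm:rag}. The outcome is a form of the Freiman--Bilu theorem \cite{Bilu99,GT}. All that matters for us is that the loss is $2^{o(k^2)}$.

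\begin{lem}\label{lem:rank}
There is an absolute constant $c\in(0,1/2)$ such that every nonempty finite set $X\subseteq\Z$ with $|X+X|\le K|X|$ is $(k+k^{1-c},2^{Ck^{3/2}})$-structured.
\end{lem}
\begin{proof}
A \emph{model of dimension $r$ and defect $I$} is a compact convex set $\Omega\subseteq\R^r$ together with an affine map $\phi:\Z^r\to\Z$ such that
$$
|X\cap\phi(\Omega\cap\Z^r)|\ge|X|/I\quad\text{ and }\quad|\Omega\cap\Z^r|\le I|X|.
$$
Let $\phi_0$ be the linear part of $\phi$. By Lemma \ref{lem:PPR}(iii),
\begin{equation}\label{eq:cover}
X\text{ is covered by at most }KI\text{ translates of }\phi_0((\Omega-\Omega)\cap\Z^r).
\end{equation}

\medskip
\textbf{The first model.} Let $P=\phi_0(Q\cap\Z^r)$, with $r\le D$, be given by Theorem \ref{thm:rag}. We may assume that $D\ge\max\{2,k\}$. Let $\pi$ be the quotient map by the span of the vectors $v\in Q\cap\Z^r$ with $\phi_0(v)=0$, so that $\phi_0$ factors through $\pi$. Subtracting integer multiples of such vectors, we see that each point of $\pi(Q)\cap\pi(\Z^r)$ has a preimage in $(D+1)Q\cap\Z^r$. Cover $(D+1)Q$ by $(5D+5)^D$ translates of $\frac12Q$. On the lattice points of each translate, $\phi_0$ takes at most $|P|$ values, and these values determine $\pi$. Since some translate of $P$ contains $e^{-D}|X|$ elements of $X$, we obtain a model of dimension at most $D$ and defect $I_0:=e^D(5D+5)^D$. From now on, $r\le D$ and $I\ge I_0\ge\max\{2^D,K\}$.

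\medskip
\textbf{Two reductions.} Fix $T\ge(16C_0D^3)^2$ and a model with $r\ge2$, and put $Q:=\Omega-\Omega$.

If $\Omega$ is not $T$-thick, its lattice points lie in at most $T+1$ lattice hyperplanes. The best of these gives a model of dimension $r-1$ and defect $(T+1)I$.

Suppose instead that $\Omega$ is $T$-thick and that $\phi_0(v)=0$ for some nonzero $v\in TQ\cap\Z^r$. We may take $v$ primitive. Let $\pi$ be the orthogonal projection along $v$. The lattice $\pi(\Z^r)$ has covolume $1/|v|$, and $\pi(\Omega)$ is $T$-thick with respect to it. As $\Omega$ contains the segment $[0,v/T]$ up to translation, \eqref{eq:thick} and Lemma \ref{lem:geom}(v) give
$$
|\pi(\Omega)\cap\pi(\Z^r)|\le2|v|\vol_{r-1}(\pi(\Omega))\le4rT\,|\Omega\cap\Z^r|.
$$
So in both cases there is a model of dimension $r-1$ and defect $T^2I$.

\medskip
\textbf{Irreducible models.} We claim that, if neither reduction applies, then
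\begin{equation}\label{eq:dimension}
r\le k+25\,\frac{\log I}{\log T}.
\end{equation}
Choose a prime $p$ so large that $X$ injects into $\Z/p\Z$, that $\phi_0\bmod p$ is onto, and that its kernel $\Lambda$ meets $TQ$ only at $0$. Regard $X$ as a subset of $\Z/p\Z\cong\Z^r/\Lambda$ inside the torus $\R^r/\Lambda$, which we endow with Lebesgue measure $\lambda$. Let $Y\subseteq X$ be given by Lemma \ref{lem:PPR}(i) in $\Z/p\Z$, so that $|Y|\ge|X|/K$. Integrating over the cosets of $\Z^r/\Lambda$, we get $\lambda(Y+X+Z)\le K\lambda(Y+Z)$ for all compact sets $Z$.

Put $w(t):=\lambda(Y+tQ)$ and $\kappa:=C_0r^2/T\le1/(16\sqrt T)$. Since $\kappa Q$ contains a fundamental domain of $\Z^r$, we have $w(\kappa)\ge|X|/K$. By \eqref{eq:cover}, \eqref{eq:thick}, and Lemma \ref{lem:geom}(iv), we have $w(1)\le KI\vol(2Q)\le2\cdot8^rKI^2|X|$. Hence $w(1)\le I^8w(\kappa)$. There are at least $\frac12\log_2T$ dyadic steps between $\kappa$ and $1$, so some $t\le1/2$ satisfies $w(2t)\le I^{16/\log_2T}w(t)$. For $Z:=Y+tQ$ it follows that
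$$
\lambda(Z+Z)\le\lambda(Y+X+2tQ)\le KI^{16/\log_2T}\lambda(Z).
$$
On the other hand, Lemma \ref{lem:geom}(ii), applied to $TQ$, identifies $\R^r/\Lambda$ with $\T^r$ in such a way that $2Q$ lies in a cube of side $4C_0r^3/T\le1/(4\sqrt T)$. By \eqref{eq:cover}, at most $I^2$ such cubes cover $Z$. So Lemma \ref{lem:BM} applies with $\nu\le4\log I/\log T$. Comparing the two bounds on $\lambda(Z+Z)$ proves \eqref{eq:dimension}.

\medskip
\textbf{Iteration.} Fix a large absolute constant $C_1>25$ and put $c:=1/(8C_1)$. As long as $s:=r-k$ exceeds $k^{1-c}$, take $T:=I^{C_1/s}$. Then $T\ge D^{C_1}\ge(16C_0D^3)^2$ and \eqref{eq:dimension} fails. So we can lower $r$ by one, while $\log I$ is multiplied by $1+2C_1/s$. We arrive at a model with $r\le k+k^{1-c}$ and
$$
\log I\le(eD/k^{1-c})^{2C_1}\log I_0=O(k^{3/2}).
$$
Finally, pass to hyperplanes as in the first reduction until $\Omega$ is $2C_0D^3$-thick or $r=0$. This adds $O(D\log D)$ to $\log I$. Now $|(\Omega-\Omega)\cap\Z^r|\le4^{r+1}I|X|$ by \eqref{eq:thick} and Lemma \ref{lem:geom}(iv), and \eqref{eq:cover} completes the proof.
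\end{proof}

Lastly, we convert dense progressions into finite Bohr sets.

\begin{lem}\label{lem:bohr}
Fix $\alpha\in(0,1]$, $M\ge1$, and an integer $r\ge1$, and put $\eta:=\alpha/(32M)$. Let $N$ be sufficiently large and let $X\subseteq[0,N)$ be $(r,M)$-structured, with $|X|\ge\alpha N/2$. Then there are integers $0\le d\le r-1$ and $1\le q\le1/\eta$, and reals $w\in[\eta,1]$, $\theta_i\in[0,1)$, and $\delta_i\in[\eta,1/2]$, such that the set
$$
E:=\{n\in q\Z:|n|\le wN\text{ and }\|n\theta_i\|\le\delta_i\text{ for }i=1,\ldots,d\}
$$
has at most $(8r)^{3r}M|X|$ elements, and $X$ splits into at most $M$ classes $X'$ with $X'-X'\subseteq E$.
\end{lem}
\begin{proof}
Split $X$ into at most $M$ classes, each contained in a translate of the given progression $\phi(Q\cap\Z^r)$. The differences within a class belong to $P:=\phi(Q_1\cap\Z^r)$, where $Q_1:=\{x\in2Q:|\phi(x)|\le N\}$. By this and Lemma \ref{lem:geom}(vi), we have $|X|/M\le|P|\le10^rM|X|$.

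Restricting to a subspace and changing basis, we may assume that $Q_1\subseteq\R\times\R^d$ with $d\le r-1$, that its lattice points span $\R^{d+1}$, and that $\phi(x,y)=qx$ with $q\ge1$. Let $(W,-W\theta)\in Q_1$ be a point with largest first coordinate, and put $Q_0:=\{y:(0,y)\in Q_1\}$. Then $y+x\theta\in2Q_0$ for all $(x,y)\in Q_1$. Let $\xi_1,\ldots,\xi_d$ be the basis given by Lemma \ref{lem:geom}(iii) for $2Q_0$, and put $\delta_i:=\max_{y\in2Q_0}|\xi_i\cdot y|$. Then $Q_1$ is contained in
$$
Q':=\{(x,y):|x|\le W\text{ and }|\xi_i\cdot(y+x\theta)|\le\delta_i\text{ for all }i\}.
$$
Since $Q_1$ contains a double cone over $Q_0$ of volume $2W\vol(Q_0)/(d+1)$, we get $\vol(Q')\le r4^rr^{3r}\vol(Q_1)$. The set $E:=\phi(Q'\cap\Z^{d+1})$ contains $P$, and has the required size by Lemma \ref{lem:geom}(vi). As the $\xi_i$ form a basis, $E$ has the required shape, with $w:=qW/N\le1$ and $\theta_i:=(\xi_i\cdot\theta)/q\bmod1$.

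From $2W+1\ge|P|\ge\alpha N/(2M)$ we obtain $w\ge\eta$ and $q\le1/\eta$. For each $i$, the points $(x,\xi_i\cdot y)$ with $(x,y)\in Q_1\cap\Z^{d+1}$ are at least $|P|$ lattice points, not all collinear, in a parallelogram of area $4W\delta_i$. Pick's formula gives $4W\delta_i\ge(|P|-2)/2$, whence $\delta_i\ge\eta$. Radii larger than $1/2$ can be replaced by $1/2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

If $B$ is a Bohr set of rank $d$ and $h\ge1$ is an integer, let $B(h)$ be obtained by multiplying the radii by $h$. Cutting each interval $[-h\delta_i,h\delta_i]$ into $2h$ equal parts, we see that
\begin{equation}\label{eq:dilate}
B(h)\text{ is covered by at most }(2h)^d\text{ translates of }B.
\end{equation}
The proof of the main theorem is split into steps.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\alpha:=\dl(A)$ and $X_N:=A\cap[0,N)$. Let $N$ run through a sequence along which $|(A+A)\cap[0,2N)|/(2N)$ tends to $\dl(A+A)$. We will pass to subsequences freely, and $N$ is always assumed to be large. We have
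\begin{equation}\label{eq:doubling}
(\alpha-o(1))N\le|X_N|\le|X_N+X_N|\le(2K+o(1))\alpha N.
\end{equation}
Hence $|X_N+X_N|\le3K|X_N|$. By Lemma \ref{lem:rank}, the sets $X_N$ are $(r,M)$-structured, with an integer $r\le k+Ck^{1-c}$ and $M\le2^{Ck^{3/2}}$.

\medskip
\textbf{Construction of $B$.} Apply Lemma \ref{lem:bohr} to each $X_N$. We may assume that $d$ and $q$ do not depend on $N$, and that the other parameters converge: $w_N\to w>0$, $\theta_{N,i}\to\theta_i$, and $\delta_{N,i}\to\delta_i>0$. For integers $h\ge1$, define
$$
E_N(h):=\{n\in q\Z:|n|\le hw_NN\text{ and }\|n\theta_{N,i}\|\le h\delta_{N,i}\text{ for }i=1,\ldots,d\}.
$$
The argument for \eqref{eq:dilate} gives
\begin{equation}\label{eq:sizeE}
|E_N(h)|\le(2h)^r(8r)^{3r}M|X_N|.
\end{equation}
Set
$$
B:=\{n\in q\Z:\|n\theta_i\|\le\delta_i\text{ for }i=1,\ldots,d\}.
$$
Among more than $M$ distinct elements of $A$, some two lie in the same class of $X_N$ for infinitely many $N$, and then their difference belongs to $B$. So a maximal subset of $A$ with no nonzero difference in $B$ has at most $M$ elements. It follows that $A$ is covered by at most $M$ translates of $B$, which has rank $d\le r-1$.

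It remains to bound $\dd(B)$. Put $m:=d+2$ and $s:=2m+2$. We will find an integer $L$, independent of $N$, such that
\begin{equation}\label{eq:spread}
|X_N+E_N(s)+[0,L)|\ge N/\Theta,
\end{equation}
where $\Theta=2(3K)^m$ in case (i), and $\Theta\le R^{CKk^3}$ in case (ii).

\medskip
\textbf{A compact model.} Put $\theta_{N,0}:=1/q$ and $\delta_{N,0}:=1/(2qs)$, and write $v_{N,i}$ for the fractional part of $N\theta_{N,i}$. Define
$$
\omega_N:=\left(\frac1N,\frac{\lfloor N\theta_{N,0}\rfloor}N,\ldots,\frac{\lfloor N\theta_{N,d}\rfloor}N\right)\in\T^m
$$
and
$$
\Omega_N:=\{(t,y_0,\ldots,y_d)\in\R^m:|t|\le w_N\text{ and }|y_i+tv_{N,i}|\le\delta_{N,i}\text{ for all }i\}.
$$
The map $n\mapsto n\omega_N$ is a homomorphism on $\Z/N\Z$. From $n\theta_{N,i}=n\lfloor N\theta_{N,i}\rfloor/N+(n/N)v_{N,i}$ we see that, for $1\le h\le s$,
$$
n\in E_N(h)+N\Z\quad\text{ if and only if }\quad n\omega_N\in h\Omega_N+\Z^m.
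$$
We may assume that $\omega_N\to\omega$ and that $\Omega_N$ converges to a symmetric parallelepiped $\Omega$ with nonempty interior. From now on, $\R^m$ carries the norm $|\cdot|$ with unit ball $\Omega$, and $\T^m$ and its quotients carry the induced metrics. Thus
\begin{equation}\label{eq:back}
\dist(n\omega_N,0)\le s-1\quad\text{ implies }\quad n\in E_N(s)+N\Z.
\end{equation}

Let $Y_N\subseteq X_N$ be given by Lemma \ref{lem:PPR}(i), applied in $\Z/N\Z$ with constant $3K$. We may assume that the sets $Y_N\omega_N\subseteq X_N\omega_N\subseteq G_N:=\Z\omega_N$ converge in the Hausdorff metric to compact sets $Y\subseteq S\subseteq G$. Then $G$ is a closed subgroup of $\T^m$. A character which is nontrivial on $G$ is eventually nontrivial on $G_N$. A character which is trivial on $G$ is eventually trivial on $G_N$, because $\T$ has no small subgroups. Hence the uniform measures on $G_N$ converge weakly to the Haar measure $\mu$ of $G$. Since the annihilator of $G$ is finitely generated, we also have $G_N\subseteq G$.

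We claim that, for every closed subgroup $H\subseteq G$,
\begin{equation}\label{eq:petridis}
\mu(Y+S+H)\le3K\mu(Y+H).
\end{equation}
Fix $\ve>0$ and put $Z_N:=\{n\in\Z/N\Z:\dist(n\omega_N,H)\le\ve\}$. The set $Y_N+X_N+Z_N$ contains every $n$ with $\dist(n\omega_N,Y+S+H)<\ve/2$, and every $n\in Y_N+Z_N$ satisfies $\dist(n\omega_N,Y+H)\le2\ve$. Since $|Y_N+X_N+Z_N|\le3K|Y_N+Z_N|$, we obtain \eqref{eq:petridis} by letting $N\to\infty$ and then $\ve\to0$.

Let $H_0\subseteq G$ be the closure of $\Z\omega$. Choose $L$ so that every point of $H_0$ is within distance $1/2$ of some $\ell\omega$ with $0\le\ell<L$.

\medskip
\textbf{Slow directions.} Let $H\supseteq H_0$ be a closed subgroup of $\T^m$ which does not contain $G$. Write the quotient map as $\pi:\T^m\to V/\Gamma$, where $\Gamma$ is a lattice in a normed quotient $V$ of $\R^m$. Let $\eta_N\in V$ be a shortest lift of $\pi(\omega_N)$. Then $\eta_N\to0$ because $\omega\in H$, $\eta_N\ne0$ because $G\not\subseteq H$, and $N\eta_N\in\Gamma$. We may assume that
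$$
\eta_N/|\eta_N|\to u\quad\text{ and }\quad N|\eta_N|\to\tau\in(0,\infty].
$$
If $\tau<\infty$, then $\tau u$ is a nonzero vector of $\Gamma$. We will use the following observation:
\begin{equation}\label{eq:slow}
\text{if }a_N\in A\text{ and }a_N|\eta_N|\to t<\tau,\text{ then }tu+\Gamma\in\pi(S).
\end{equation}
Indeed, $a_N\in X_N$ for large $N$, and $\pi(a_N\omega_N)\to tu+\Gamma$.

\medskip
\textbf{The case $\rho(A)=1$.} Let $H_0\subseteq H\subsetneq G$. Given $t\in(0,\tau)$, the least element $a_N\ge t/|\eta_N|$ of $A$ satisfies $a_N|\eta_N|\to t$. By \eqref{eq:slow}, $\pi(S)$ contains the closure of $\{tu+\Gamma:0<t<\tau\}$. This closure is a nontrivial subtorus, whether $\tau$ is finite or not. Its preimage $H'$ satisfies $H'\subseteq S+H\subseteq G$ and $\dim H'>\dim H$. By \eqref{eq:petridis},
$$
\mu(Y+H')\le3K\mu(Y+H).
$$
Starting from $H_0$, we reach $G$ in at most $m$ such steps. Therefore $\mu(Y+H_0)\ge(3K)^{-m}$.

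By weak convergence, at least $N/(2(3K)^m)$ residues $n$ satisfy $\dist(n\omega_N,Y+H_0)<1$. For each of them there are $y\in Y_N$ and $0\le\ell<L$ with $\dist((n-y-\ell)\omega_N,0)\le3$. Now \eqref{eq:spread} follows from \eqref{eq:back}.

\medskip
\textbf{The case $\rho(A)<R$.} Here we count subset sums, as in Chang's covering argument \cite{Chang}. Put
$$
h:=\lceil\log_2(3KM)\rceil,\quad J:=\lceil7K\rceil h,\quad\text{ and }\quad T:=\lceil4R\rceil^{J+1}.
$$
The largest class of $X_N$ has at least $|X_N|/M$ elements. By Lemma \ref{lem:PPR}(ii) and (iii), $hX_N$ is covered by at most $M(3K)^{h+1}$ translates of $E_N(1)$. Passing to the limit, $hS$ is covered by as many closed balls of radius $1$.

Let $H\supseteq H_0$ be a closed subgroup of $\T^m$ which does not contain $G$. We claim that $\Gamma$ has a nonzero vector of norm at most $T$. Suppose not; then $\tau>T$. Since $\rho(A)<R$, by \eqref{eq:slow} there are reals $t_j\in[(4R)^j,R(4R)^j]$ with $t_ju+\Gamma\in\pi(S)$ for $j=1,\ldots,J$. They satisfy $t_1\ge8$, $t_{j+1}\ge4t_j$, and $t_J\le T/4$. So the sums of the $t_j$ over two distinct sets of indices differ by more than $2$ and by at most $T/3$. It follows that $\pi(hS)$ contains
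$$
\binom Jh\ge(7K)^h>M(3K)^{h+1}
$$
points at mutual distance greater than $2$, a contradiction.

Let $v\in\Gamma$ be nonzero with $|v|\le T$, and let $H'$ be the preimage of the circle $\R v+\Gamma$. Then $\dim H'>\dim H$, and $H'$ is covered by $T$ translates of $H+\Omega$. Starting from $H_0$, we reach a subgroup containing $G$ in at most $m$ such steps. Hence $G$, and with it $G_N$, is covered by $T^m$ translates of $H_0+m\Omega$. Taking differences inside the most popular translate, we find at least $N/T^m$ residues $n$ with $\dist(n\omega_N,H_0)\le2m$. By the choice of $L$ and \eqref{eq:back}, all of them lie in $E_N(s)+[0,L)+N\Z$. This proves \eqref{eq:spread} with $\Theta=T^m\le R^{CKk^3}$.

\medskip
\textbf{Density of $B$.} Fix an integer $L'\ge L$ and put $F:=B\cap[0,L')$. For large $N$ we have $F\subseteq E_N(2)$. Let $Z$ be a maximal subset of $X_N+E_N(s)$ whose elements are at mutual distance at least $L'$. The set in \eqref{eq:spread} is contained in $Z+(-L',2L')$, so $|Z|\ge N/(3\Theta L')$. The translates $z+F$, for $z\in Z$, are pairwise disjoint and lie in $X_N+E_N(s+2)$. The latter set is covered by at most $M$ translates of $E_N(s+3)$. By \eqref{eq:sizeE} and \eqref{eq:doubling},
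$$
\frac{N|F|}{3\Theta L'}\le M|E_N(s+3)|\le(2s+6)^r(8r)^{3r}M^2\cdot3K\alpha N.
$$
Dividing by $N$ and letting $L'\to\infty$, we conclude that
$$
\dd(B)\le(Cr)^{4r}M^2K\Theta\,\alpha.
$$
Since $m\le r+1\le k+Ck^{1-c}$ and $M\le2^{Ck^{3/2}}$, both (i) and (ii) follow.
\end{proof}

\begin{rmk}
Lemma \ref{lem:rank} was used only to provide $r$ and $M$. By the theorem of Green and Tao \cite{GT} and \eqref{eq:doubling}, for each $\ve>0$ one can instead take $r\le k+1+\ve$ and $M=O_{K,\ve}(1)$. The same proof then gives a Bohr set of rank at most $k+\ve$ and density $O_{K,R,\ve}(\dl(A))$, independently of Theorem \ref{thm:rag}.
\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:banach}]
If $A$ is covered by $M$ translates of a Bohr set $B$ of rank $d$, then $A+A$ and $A-A$ are each covered by $M^2$ translates of $B(2)$. By \eqref{eq:dilate}, their upper Banach density is at most $4^dM^2\dd(B)$. Now apply Theorem \ref{thm:main}(i).
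\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Put $X:=A\cap[0,N)$ and $X':=A'\cap[0,N)$. Along a suitable sequence, $|X+X'|\le(2K+o(1))\gamma N$ and $|X|,|X'|\ge(\gamma-o(1))N$. By Lemma \ref{lem:PPR}(ii), both $|X+X|$ and $|X'+X'|$ are at most $(4K^2+o(1))\gamma N$. Hence $U:=A\cup A'$ satisfies
$$
\gamma\le\dl(U)\le\dl(U+U)\le10K^2\gamma.
$$
Since $U$ contains $A$, we have $\rho(U)=1$, and Theorem \ref{thm:main}(i) applies with $10K^2$ in place of $K$.
\end{proof}

The sets $A_1$ and $A_2$ of Theorem \ref{thm:sharp} rely on the idea of Leonetti \cite{Leo} of switching on one new condition at a time. We give it a form which allows the radii to vary from one stage to the next.

\begin{lem}\label{lem:stages}
Let $n\ge2$ be an integer and let $\alpha<1$ be a power of $1/2$. For each $j\ge1$, let $\delta_{j,1},\ldots,\delta_{j,j}\in\{1,\frac12,\frac14,\ldots\}$ have product at least $\alpha$. Suppose that for every $i_0$ there is $j$ for which the product equals $\alpha$ and $\delta_{j,i}=1$ for all $i\le i_0$. Put $\delta_{j,j+1}:=1$ and $\delta_{j,i}:=\alpha/n$ for $i\ge j+2$, and let $b_j$ be the measure of
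$$
W_j:=\bigcup_{l=1}^j\prod_{i=1}^j[0,\delta_{j,i}+\delta_{l,i}]\subseteq\T^j.
$$
Then there is $A\in\mathcal D$, containing arbitrarily long intervals, such that
$$
\dd(A)=\alpha,\quad\dl(A+A)\le\liminf_jb_j,\quad\text{ and }\quad\du(A+A)\le2\limsup_jb_j.
$$
\end{lem}
\begin{proof}
Set $z_0:=1$. We choose reals $\theta_j$ and integers $z_j$ alternately. Given $z_{j-1}$, pick $\theta_j\in(0,\alpha/(nz_{j-1}))$ with $1,\theta_1,\ldots,\theta_j$ linearly independent over $\mathbb Q$. Put $q_j:=\alpha^{-1}\prod_{i\le j}\delta_{j,i}$, which is a positive integer, and write $\{\cdot\}$ for the fractional part. By Weyl's theorem, the sets
$$
P_j:=\{x\in q_j\N:\{x\theta_i\}\le\delta_{j,i}\text{ for all }i\le j\}
\quad\text{ and }\quad
\Sigma_j:=\{x\in\N:(x\theta_i)_{i\le j}\in W_j\}
$$
have densities $\alpha$ and $b_j$. Pick $z_j>jz_{j-1}$ so large that, for all $x\ge z_j$, their counting functions on $[0,x)$ are within $x/j$ of $\alpha x$ and $b_jx$. If $j\ge2$, we also require that some $x_{j-1}\in[z_{j-1},z_j-z_{j-1})$ satisfies $\{x_{j-1}\theta_i\}\le\delta_{j-1,i}/2$ for all $i\le j-1$. Define
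$$
A:=\bigcup_{j\ge1}\bigl(P_j\cap[z_j,z_{j+1})\bigr).
$$
For $x\in[z_j,z_{j+1})$ we have $|A\cap[0,x)|=\alpha x+O(z_{j-1})+O(x/j)$. Hence $\dd(A)=\alpha$.

Every $x\in A\cap[z_l,z_{l+1})$ satisfies $\{x\theta_i\}\le\delta_{l,i}$ for all $i\ge1$. This holds by definition for $i\le l$, trivially for $i=l+1$, and by the choice of $\theta_i$ for $i\ge l+2$. So a sum of two elements of $A$, the larger of which lies in $[z_j,z_{j+1})$, belongs to $\Sigma_j$. Consequently, $(A+A)\cap[0,z_{j+1})$ is contained both in $[0,2z_j)\cup\Sigma_j$ and in $[0,2z_{j-1})\cup\Sigma_{j-1}\cup\Sigma_j$. The first inclusion gives the bound on the lower density, and the second gives the bound on the upper density.

Finally, given $i_0$, take $j$ as in the hypothesis, so that $q_j=1$ and $j>i_0$. If $0\le y<z_{i_0}$ and $i_0<i\le j$, then $y\theta_i<\alpha/n\le\delta_{j,i}/2$. Therefore $A$ contains the interval $[x_j,x_j+z_{i_0})$.
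\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{The set $A_1$.} Fix a large integer $r$ and put
$$
u:=\lceil\log_2r\rceil,\quad s:=\lceil\sqrt{ru}\,\rceil,\quad n:=r+s\le2r,\quad\text{ and }\quad\alpha:=2^{-r^2-s^2}.
$$
Let $\beta_i:=2^{-r}$ for $1\le i\le r$ and $\beta_i:=2^{-s}$ for $r<i\le n$, so that $\beta_1\cdots\beta_n=\alpha$. For each positive multiple $j_0$ of $n+1$ and all $1\le i\le l\le n$, define
$$
\delta_{j_0+l,\,j_0+i}:=
\begin{cases}
2^{-u}\beta_i&\text{if }l<r,\\
\beta_i&\text{if }l\ge r.
\end{cases}
$$
All other $\delta_{j,i}$ with $i\le j$ are equal to $1$. Since $ru\le s^2$, the hypotheses of Lemma \ref{lem:stages} hold.

We estimate $b_j$ for $j=j_0+n$. Only the last $n$ coordinates of $W_j$ are restricted. The boxes coming from the stage $j$ and from the stages before $j_0$ lie in a single box with sides $2\beta_i$, of measure at most $2^n\alpha$. The box coming from the stage $j_0+l$, with $0\le l<n$, is unrestricted in the coordinate $j_0+l+1$. If $l\ge r$, its other sides are at most $2\beta_i$, so its measure is at most $2^{n+s}\alpha$. If $l<r$, its other sides are at most $(1+1/r)\beta_i$, so its measure is at most $e^22^r\alpha\le2^{n+s}\alpha$. Thus Lemma \ref{lem:stages} gives a set $A_1$ with
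$$
\dl(A_1+A_1)\le(n+1)2^{n+s}\alpha=2^{r+O(\sqrt{r\log r})}\alpha.
$$
Take the largest $r$ with $(n+1)2^{n+s}\le K$. Then $r=k-O(\sqrt{k\log k})$, and (i) follows from $\alpha\le2^{-r^2}$.

\medskip
\textbf{The set $A_2$.} Apply Lemma \ref{lem:stages} with $n=r$, $\alpha=2^{-r^2}$, $\delta_{j,i}=2^{-r}$ for $j-r<i\le j$, and $\delta_{j,i}=1$ for $i\le j-r$. For $j\ge r$, the set $W_j$ is covered by $r$ boxes. In each of them, one of the last $r$ coordinates is unrestricted and the other $r-1$ have side $2^{1-r}$. Hence $2b_j\le r4^r\alpha$. Taking the largest $r$ with $r4^r\le K$ gives (ii).

\medskip
\textbf{The set $A_3$.} Put $t:=\lfloor(K-3)/2\rfloor$, $\ve:=R^{-t}$, and $I_j:=[R^j,(1+\ve)R^j]$, and let $A_3:=\N\cap\bigcup_{j\ge0}I_j$. Then $\rho(A_3)=R/(1+\ve)$ and $\dl(A_3)=\ve/(R-1)\le R^{-(K-5)/2}$. For fixed $i$, the sets $I_i+I_l$ with $l\le i-t$ all lie in $[R^i,(1+3\ve)R^i]$. Each of the at most $t$ remaining ones with $l\le i$ is an interval of length at most $2\ve R^i$. Counting the sums below $R^j$, we get $\dl(A_3+A_3)\le(2t+3)\ve/(R-1)\le K\dl(A_3)$.

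\medskip
\textbf{The rank.} Let $1,\theta_1,\ldots,\theta_d$ be linearly independent over $\mathbb Q$, and put $x(a):=(\{a\theta_i\})_{i\le d}$. Fix a large integer $h$ and $0<\delta<1/(h+1)$. The set $A:=\{a\in\N:x(a)\in[0,\delta]^d\}$ has density $\alpha:=\delta^d$, and $\du(A+A)\le2^d\alpha$.

Suppose that $A$ is covered by $M$ translates of a Bohr set $B$ of rank less than $d$, with $\dd(B)\le M\alpha$. One of these translates contains a set $A'\subseteq A$ with $\du(A')\ge\alpha/M$. By Weyl's theorem, the closure of $x(A')$ has volume at least $\alpha/M$. Hence there are at least $(h/2)^d/M$ elements $a\in A'$ whose points $hx(a)$ are at mutual distance greater than $\delta$ in the supremum norm. The corresponding sets $ha+A'$ are pairwise disjoint, and they all lie in one translate of $B(h+1)$. By \eqref{eq:dilate},
$$
(h/2)^dM^{-2}\alpha\le(2h+2)^{d-1}M\alpha.
$$
This is false if $h$ is large in terms of $d$ and $M$, which proves (iv).
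\end{proof}

\end{document}
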